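# Isolating cardinal invariants without measurable Woodin cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal proved, from a proper class of measurable Woodin cardinals, that 𝔠 and several other cardinal invariants can be isolated from all tame invariants. We prove this for a larger class of invariants, from a hypothesis of lower consistency strength than one weakly compact Woodin cardinal. We also show that a proper class of Woodin cardinals does not suffice, whatever forcing is used.

## 1. Introduction

Throughout, ℝ = ω^ω, forcing means set forcing, and HC is the set of hereditarily countable sets. An invariant 𝔵 = min{|A| : A ⊆ ℝ, Ψ(A)} is *tame* [Z1] if Ψ(A) has the form

$$\varphi(A)\ \wedge\ \forall x\in\mathbb R\ \exists y\in A\ \theta(x,y),$$

where φ quantifies only over A and ω, and θ is projective. Real parameters are allowed. A set A satisfying Ψ is a *witness*. If there is no witness, put 𝔵 = ∞.

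An invariant 𝔶 *can be isolated* if a single poset forces 𝔵 < 𝔶 for every tame 𝔵 for which this inequality is forceable.

### Previous results

**Theorem (Zapletal [Z1, Theorems 0.2 and 0.4]).** Assume there is a proper class of measurable Woodin cardinals. Then 𝔠 is isolated by the countable support iteration of Sacks forcing of length 𝔠⁺. The invariants 𝔟, 𝔡, 𝔥, non(𝒮𝒩), cov(ℳ), cov(𝒩) and add(𝒩) can also be isolated.

Zapletal later extended the method to general classes of definable forcings and to Ciesielski–Pawlikowski axioms [Z2], [Z3, Chapter 6]. The measurable Woodin cardinals enter through Woodin's Σ²₁ absoluteness theorem, which can also be proved from iterable models with measurable Woodin cardinals [F]. To my knowledge, the hypothesis of the isolation theorem has not been lowered beyond this level. The paper [Z1] leaves open whether it is "optimal or necessary at all".

### New results

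Call 𝔵 *semi-tame* if Ψ(A) is a finite conjunction of statements

$$Q_1u_1\cdots Q_nu_n\ \ \forall x\in\mathbb R\ \exists \bar y\in A^{<\omega}\ \theta(\bar u,x,\bar y),\tag{1}$$

where each Qᵢ is ∀ or ∃, each uᵢ ranges over A or over ω, and θ is projective. Every tame invariant is semi-tame. Unlike the tame form, (1) allows arbitrary projective relations in the description of the internal structure of A.

Let 𝔶 be one of

$$\mathfrak c,\ \mathfrak b,\ \mathfrak d,\ \mathfrak h,\ \mathrm{non}(\mathcal{SN}),\ \mathrm{cov}(\mathcal M),\ \mathrm{cov}(\mathcal N).\tag{2}$$

Let P_𝔶 be the corresponding forcing of [Z1] that makes 𝔶 = 𝔠 = ℵ₂ over a model of CH. For the first five invariants it is the countable support iteration of length ω₂ of Sacks, Laver, Miller, Mathias and PT_g forcings, respectively. For the last two it adds ω₂ Cohen or random reals.

A *stationary limit of Woodin cardinals* is a regular cardinal δ in which the Woodin cardinals form a stationary set.

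**Theorem A.** Assume there is a proper class of stationary limits of Woodin cardinals. Then there is a poset 𝔻 forcing CH with the following property. Let 𝔶 be in the list (2), and let 𝔵 be semi-tame with parameters in V. If 𝔵 < 𝔶 holds in some forcing extension, then

$$\mathbb D*\dot P_{\mathfrak y}\ \Vdash\ \mathfrak x\le\aleph_1<\mathfrak y=\mathfrak c=\aleph_2 .$$

In particular, all the invariants (2) can be isolated.

If there is a proper class of measurable Woodin cardinals, then 𝔻 can be any poset forcing CH. In that case the conclusion for 𝔶 = 𝔠 holds in the iterated Sacks extension of V itself.

The last sentence contains Zapletal's Theorem 0.2. To compare the hypotheses, note that being Woodin and being a stationary limit of Woodin cardinals are both Π¹₁ properties. So if κ is Woodin and weakly compact, then κ is a stationary limit of Woodin cardinals and V_κ satisfies the hypothesis of Theorem A.

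The hypothesis cannot be lowered to a proper class of Woodin cardinals.

**Theorem B.** There are parameter-free tame invariants 𝔵₁ and 𝔵₂ with the following properties.

1. ZFC proves that 𝔵₁ and 𝔵₂ do not both have witnesses.
2. In the minimal iterable model of ZFC + "there is a proper class of Woodin cardinals", adding ω₂ random reals forces 𝔵₁ < 𝔠, and adding ω₂ Cohen reals forces 𝔵₂ < 𝔠.

Hence 𝔠 cannot be isolated in that model.

The next theorem explains the preparatory forcing 𝔻. It uses the following hypothesis, whose terms are defined in Section 4.

> **(H)** There is a proper class of Woodin cardinals, and every real belongs to an ω-premouse which is below a measurable Woodin cardinal and has a universally Baire ω₁-strategy.

**Theorem C.** Assume (H), and let c be a Cohen real over V. Over V[c], the inequality 𝔵₁ < 𝔠 is forceable, but it fails in every extension that preserves ω₁. In particular, in V[c] the Sacks iteration does not isolate 𝔠.

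The model in Theorem B satisfies (H). One expects canonical models of (H) with large cardinals up to just below a measurable Woodin cardinal. Their existence depends on open iterability problems, and I do not claim it. I also leave open the exact strength of isolation between Theorems A and B.

Proposition 3.2 shows that one more quantifier over A in (1) would make Theorem A false.

**Sources of the methods.** Forcing with initial segments of a stationary tower generic is Woodin's idea; see [L, §3.2] and [KLZ]. The paper [KLZ] presents Woodin's Σ²₂ maximality theorem from a measurable Woodin cardinal. It also obtains a generic embedding in a homogeneous extension from a stationary limit of stationary limits of Woodin cardinals. Section 4 adapts the comparison arguments behind Steel's definable wellorders of mice [S1, S2]. Section 6 is a folklore self-iterability argument.

## 2. A Σ²₁-maximal extension

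Write (ℝ, B) for second-order arithmetic with a predicate for B ⊆ ℝ. A Σ²₁ sentence has the form ∃B (ℝ, B) ⊨ ρ, where ρ is first order and may have real parameters.

**Theorem 2.1.** Let δ be a stationary limit of Woodin cardinals. There is a poset 𝔻_δ which forces CH and forces every Σ²₁ sentence, with parameters in V, that is forced by some poset in V_δ.

Let ℚ_{<λ} be the countable stationary tower. We use two facts from [L, §2.7].

**(T1)** Suppose λ is Woodin and h ⊆ ℚ_{<λ} is generic. Then the ultrapower j_h : V → M_h is wellfounded, M_h contains all reals of V[h], and λ = ω₁^{V[h]}.

**(T2)** Suppose μ < ν are Woodin. There is a condition a_μ ∈ ℚ_{<ν}, depending only on μ, which is compatible with every member of ℚ_{<μ} and forces that the generic filter restricts to a generic filter on ℚ_{<μ}.

By (T2), ℚ_{<μ} embeds completely into ℚ_{<ν} below a_μ. If h ⊆ ℚ_{<μ} is generic, the quotient consists of the conditions a ≤ a_μ that are compatible with every member of h. Compatibility of two tower conditions does not depend on the height of the tower.

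### The forcing

There are at most 2^{ℵ₀} < δ sentences to consider. For each, choose a poset in V_δ that forces it. Let G ⊆ Col(ω, <δ) be generic, and write V^γ = V[G↾γ].

Fix β < δ so large that the chosen posets lie in V_β and V^β contains:

- an enumeration ⟨σₙ : n < ω⟩ of the sentences;
- a sequence ⟨gₙ : n < ω⟩ of V-generic filters on the corresponding posets.

Put Wₙ = V[gₙ], and let Bₙ witness σₙ in Wₙ. Let Z be the set of Woodin cardinals of V in the interval (β, δ). They remain Woodin in every Wₙ.

In V[G], let 𝕋ₙ be the set of pairs (μ, h) such that μ ∈ Z and h is Wₙ-generic for (ℚ_{<μ})^{Wₙ}. Call μ the *level* of the pair. Order 𝕋ₙ by

$$(\nu,h')\le(\mu,h)\iff \mu\le\nu\ \text{ and }\ h\subseteq h'.$$

Let 𝕋 = ∏ₙ 𝕋ₙ with full support. Let 𝔻_δ be Col(ω, <δ) followed by 𝕋.

Call an object *λ-small* if it belongs to V^γ for some γ < λ.

**Lemma 2.2.** Let λ ∈ Z be a limit point of Z. Suppose that

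- (μ, h) ∈ 𝕋ₙ is λ-small and μ < λ;
- z is a λ-small real;
- D ∈ Wₙ is open and dense in (ℚ_{<λ})^{Wₙ}.

Then there is a λ-small (ν, h′) ≤ (μ, h) with ν < λ, h′ ∩ D ≠ ∅ and z ∈ Wₙ[h′].

*Proof.* Write W = Wₙ and compute towers in W. By (T2) for μ < λ, some d ∈ D lies below a_μ and is compatible with every member of h. Choose γ ∈ (μ, λ) with h, z ∈ V^γ. Then choose ν ∈ Z ∩ (γ, λ) with d ∈ ℚ_{<ν}.

In W[h], let

$$S=\{a\in\mathbb Q_{<\nu}: a\le d\text{ and }a\text{ is compatible with every member of }h\}.$$

By (T2) for μ < ν, an S-generic filter over W[h] generates a W-generic h′ ⊆ ℚ_{<ν} containing h ∪ {d}. By (T1), S makes every ordinal below ν countable.

Since V ⊆ W[h] ⊆ V^γ, we have V^γ = W[h][k], where k is generic for a poset R ∈ W[h] of size less than ν.

We claim that R embeds completely into the completion of S. The cardinal ν is inaccessible in W[h]. So S makes 𝒫(R)^{W[h]} countable, and S has a maximal antichain of size at least |R|. Map this antichain onto R. Below a member of the antichain mapped to r, choose a name for a W[h]-generic filter on R containing r. Mixing these names gives a name for a generic filter on R that contains each r ∈ R with nonzero Boolean value. This proves the claim.

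Hence, by forcing over V^γ with a quotient of S, we obtain h′ as above with k ∈ W[h′]. In particular z ∈ W[h′]. The quotient has size at most ν, and λ is inaccessible in V^γ. So a V^γ-generic filter for the quotient exists in V^{γ′} for some γ′ < λ. ∎

**Lemma 2.3.** In V[G], the poset 𝕋 adds no ω-sequences of ordinals.

*Proof.* Let 𝕋^γ be the set of p ∈ 𝕋 ∩ V^γ all of whose levels are below γ. Each 𝕋^γ is countable in V[G]. By the δ-chain condition, 𝕋 = ⋃_{γ<δ} 𝕋^γ. Put 𝕋^{<λ} = ⋃_{γ<λ} 𝕋^γ.

Fix p ∈ 𝕋 and open dense sets Eₘ ⊆ 𝕋 for m < ω. For a club of λ < δ, we have p ∈ 𝕋^{<λ} and every Eₘ ∩ 𝕋^{<λ} is dense in 𝕋^{<λ}. The set Z remains stationary in V[G], again by the chain condition. So we can choose such a λ which belongs to Z and is a limit point of Z.

In V[G] there are only countably many pairs (n, D) with D ∈ Wₙ open and dense in (ℚ_{<λ})^{Wₙ}. Using Lemma 2.2 and the choice of λ, build a descending ω-sequence in 𝕋^{<λ} below p such that:

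- the sequence meets every Eₘ;
- for every such pair (n, D), some term has an n-th filter that meets D.

Let hₙ be the union of the n-th filters. It is Wₙ-generic for (ℚ_{<λ})^{Wₙ}. Because λ ∈ Z, the sequence ⟨(λ, hₙ) : n < ω⟩ is a condition. It lies below p and belongs to every Eₘ. ∎

*Proof of Theorem 2.1.* Let K ⊆ 𝕋 be generic over V[G]. By Lemma 2.3, V[G][K] has the same reals as V[G] and satisfies CH.

Fix n. The filters occurring in the n-th coordinate of K form a chain C. By Lemma 2.2 and density, every real of V[G] belongs to Wₙ[h] for some h ∈ C.

Let h ⊆ h′ be in C. The map [f]_h ↦ [f]_{h′} between the corresponding ultrapowers of Wₙ is elementary. It fixes reals and sends j_h(Bₙ) to j_{h′}(Bₙ). So by (T1) the structures

$$\big(\mathbb R\cap W_n[h],\ j_h(B_n)\big),\qquad h\in C,$$

form an elementary chain of elementary extensions of (ℝ ∩ Wₙ, Bₙ). The union of this chain contains all reals of V[G][K]. Therefore ⋃_{h∈C} j_h(Bₙ) witnesses σₙ in V[G][K]. ∎

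## 3. Proof of Theorem A

We use the part of Zapletal's proof that needs only Woodin cardinals.

**Fact 3.1 ([Z1, §2.1, Lemma 2.2.1, §2.3 and §3]).** Assume there is a proper class of Woodin cardinals. Let 𝔶 be in the list (2), and let θ(x, y) be projective. There is a formula χ_θ(A), first order over (ℝ, A) and uniform in the real parameters of θ, such that:

1. if |A| < 𝔶 and ∀x ∃y ∈ A θ(x, y), then χ_θ(A);
2. if χ_θ(A), then P_𝔶 forces ∀x ∃y ∈ Ǎ θ(x, y).

For 𝔶 = 𝔠, represent the conditions of the Sacks iteration of length α < ω₁ by Borel subsets of ℝ^α, as in [Z1]. Then χ_θ(A) says:

> For every α < ω₁, every condition p and every Borel f : p → ℝ, there are a condition q ⊆ p and y ∈ A such that θ(f(r), y) holds for all r ∈ q.

The cases 𝔶 = cov(I), with I the meager or the null ideal, are not written out in [Z1], so we check them. Use the same formula with the I-positive Borel subsets of 2^ω as conditions.

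For (1), the sets {r ∈ p : θ(f(r), y)} for y ∈ A cover p. Since |A| < cov(I), one of them is I-positive. It is projective, so it has an I-positive Borel subset.

For (2), every real in the extension is a ground model Borel function of countably many generic coordinates. The conclusion follows by density and projective absoluteness.

*Proof of Theorem A.* Let 𝔵 be defined by a conjunction Ψ of statements (1), and fix 𝔶. Identify A^{<ω} with a set of reals. Obtain Ψ* from Ψ by replacing each part ∀x ∃ȳ θ(ū, x, ȳ) with χ_{θ(ū,·,·)}(A^{<ω}). Let

$$\sigma_{\mathfrak x,\mathfrak y}\quad\text{be the }\Sigma^2_1\text{ sentence}\quad\exists A\ \Psi^*(A).$$

The quantifiers Qᵢuᵢ preserve implications, and their ranges do not change under forcing. So Fact 3.1 gives the following in every forcing extension of V.

- **(a)** If 𝔵 < 𝔶, then σ_{𝔵,𝔶} holds.
- **(b)** If Ψ*(A) holds, then P_𝔶 forces Ψ(Ǎ). Hence CH and σ_{𝔵,𝔶} together imply that P_𝔶 forces 𝔵 ≤ ℵ₁ < 𝔶 = 𝔠 = ℵ₂.

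There is only a set of Σ²₁ sentences with parameters in V. Choose a stationary limit δ of Woodin cardinals such that each forceable one is forced by a poset in V_δ. Put 𝔻 = 𝔻_δ.

If 𝔵 < 𝔶 is forceable, then so is σ_{𝔵,𝔶}, by (a). By Theorem 2.1, 𝔻 forces CH and σ_{𝔵,𝔶}. Now apply (b).

Suppose there is a proper class of measurable Woodin cardinals. By Woodin's theorem [L, §3.2], every forceable Σ²₁ sentence holds in every extension satisfying CH. So any poset forcing CH serves as 𝔻. As in [Z1, §2.3], the first ω₁ steps of the Sacks iteration of length 𝔠⁺ force CH, and the remaining steps form P_𝔠 over that model. ∎

**Proposition 3.2.** Theorem A fails for 𝔶 = 𝔠 if conjuncts of the form ∀x ∈ ℝ ∃y ∈ A ∀z ∈ A θ are allowed, even with θ Borel.

*Proof.* Regard A as a set of sequences s ∈ (2^{<ω})^ω, and let ℓ_s(n) be the length of s(n). Let Ψ(A) say that {ℓ_s : s ∈ A} is dominating and that

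$$\forall x\in2^\omega\ \exists s\in A\ \forall t\in A\ \big(\ell_s\le^*\ell_t\ \to\ \exists^\infty n\ t(n)\subseteq x\big).$$

Over a model of ¬CH, iterate with finite support for ω₁ steps. At step ξ add a Hechler real d_ξ and then a Cohen generic s_ξ ∈ ∏ₙ 2^{d_ξ(n)}. We have d_ξ ≤* d_η exactly when ξ ≤ η. If x appears before step ξ and η ≥ ξ, then s_η(n) ⊆ x for infinitely many n. So {s_ξ : ξ < ω₁} is a witness of size less than 𝔠.

Now let A be any witness, in any model. For s ∈ A, let X_s be the set of x for which s works in the displayed formula. The sets X_s cover 2^ω. Each has strong measure zero, because the functions ℓ_t with t ∈ A and ℓ_s ≤* ℓ_t form a dominating family.

In the Sacks model, universally null sets, and hence strong measure zero sets, have size at most ℵ₁ [CP, §1.1]. So there |A| = 𝔠. ∎

## 4. Two comparison lemmas

We use Mitchell–Steel premice and normal iteration trees, as in [S3].

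- An *ω-premouse* is a countable sound premouse projecting to ω.
- An *ω₁-strategy* is an iteration strategy for countable trees.
- A premouse is *below a measurable Woodin cardinal* if it has no active initial segment in which the critical point of the top extender is Woodin.
- Let PW be the theory ZFC + "there is a proper class of Woodin cardinals", in the language of premice. A premouse is *small* if none of its proper initial segments satisfies PW.

The last two properties pass to all models of an iteration tree. If the critical point κ of an extender is a limit of Woodin cardinals, then the initial segment of height κ satisfies PW. Hence small premice are tame and are below a measurable Woodin cardinal.

Let (𝒯, 𝒰) be a padded coiteration of countable premice by least disagreement. Let γ_α be the index of the disagreement at stage α. For limit λ put δ_λ = sup_{α<λ} γ_α.

A *failure at λ* is a set X ⊆ δ_λ witnessing that δ_λ is not Woodin with respect to the extenders in the common part of the models below δ_λ. That is, no κ < δ_λ is X-reflecting in δ_λ by those extenders.

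We use four standard facts [S3, §§3 and 6].

**(M1)** If a coiteration of two ω-premice ends with no disagreement, then one of the two premice is an initial segment of the other.

**(M2)** If the coiteration has length ω₁, then 𝒯 and 𝒰 do not both have cofinal branches.

**(M3)** If the coiteration has length ω₁, its common part N has height ω₁. Each γ_α is a cardinal of N, and N|γ_α is the passive initial segment of height γ_α of both M^𝒯_α and M^𝒰_α. For limit λ we have δ_λ < γ_λ. So by acceptability,

$$\mathcal P(\delta_\lambda)\cap N\subseteq N|\gamma_\lambda\subseteq M^{\mathcal T}_\lambda\cap M^{\mathcal U}_\lambda .$$

**(M4)** If X is a failure at λ, then 𝒰↾λ has at most one cofinal branch c such that δ_λ and X lie in the wellfounded part of M^𝒰_c. This is the Martin–Steel branch uniqueness theorem. It is trivial if 𝒰 is padded on a tail of λ.

**Lemma 4.1.** Let P and R be ω-premice. Suppose P is below a measurable Woodin cardinal and is (ω₁+1)-iterable, and R has an ω₁-strategy. Then P ⊴ R or R ⊴ P.

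*Proof.* Otherwise, by (M1), the coiteration (𝒯, 𝒰) of P and R has length ω₁. Let b be a cofinal branch of 𝒯. Since N is uncountable, 𝒯 uses uncountably many extenders.

Take an elementary π : H → H_θ, with θ large, H countable and transitive, and 𝒯, 𝒰, b in the range. Let α = crit(π). As in the proof of the comparison theorem:

- δ_α = α and α ∈ b;
- π(𝒰↾α) = 𝒰 and M^𝒯_α ∈ H;
- the embedding along b from M^𝒯_α has critical point α.

So some extender E^𝒯_ξ has critical point α. By the hypothesis on P, α is not Woodin in M^𝒯_ξ|γ_ξ. Hence N contains a failure X at α. By (M3), X ∈ M^𝒯_α ⊆ H and X ∈ M^𝒰_α.

By (M4), c = [0, α)_𝒰 is the only cofinal branch of 𝒰↾α with α and X in the wellfounded part of its model. The existence of such a branch is a Σ¹₁ statement about any real coding (𝒰↾α, X). So c ∈ H[g] for every H-generic g ⊆ Col(ω, α). Taking two mutually generic filters gives c ∈ H.

Then π(c) is a cofinal branch of 𝒰, contradicting (M2). ∎

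A tame invariant cannot directly express (ω₁+1)-iterability. We replace it with a condition that mentions only countable objects.

Let Σ be an ω₁-strategy for P. Let (𝒯₀, 𝒰₀) be a countable partial coiteration, of successor length, of P with a countable premouse, where 𝒯₀ follows Σ. Its *Σ-guided continuation* is defined as follows.

- At successor steps, use the least disagreement.
- At a limit λ, use the branch b = Σ(𝒯↾λ) on the P side. Let X be the first failure at λ in the order of construction of M^𝒯_b. On the other side, use the unique cofinal wellfounded branch c with δ_λ, X ∈ M^𝒰_c.

The continuation *stops* if there is no disagreement, if a model is illfounded, if X does not exist, or if there is not exactly one such c. Call Σ *terminating* if every Σ-guided continuation stops at a countable stage. This is a first-order property of (HC, ∈, Σ).

**Lemma 4.2.** Let P and R be ω-premice. Suppose P is small and has a terminating ω₁-strategy Σ, and R has an ω₁-strategy. Then P ⊴ R or R ⊴ P.

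*Proof.* Otherwise the coiteration (𝒯, 𝒰) by the two strategies has length ω₁. Its common part N has regular height ω₁ and no largest cardinal, so N ⊨ ZFC.

Suppose δ_λ is Woodin in N for unboundedly many limit λ. Then N ⊨ PW, and so some countable N|α ≺ N satisfies PW. This is a proper initial segment of a model of 𝒯, contradicting smallness.

So there is λ₀ < ω₁ such that N contains a failure at every limit λ > λ₀. Fix such a λ. By (M3), the first failure at λ in M^𝒯_λ lies in N|γ_λ, and hence in M^𝒰_λ. By (M4), [0, λ)_𝒰 is the branch prescribed in the definition of the guided continuation.

Thus (𝒯, 𝒰) is the Σ-guided continuation of its restriction to λ₀+1, and this continuation does not stop. This contradicts the assumption on Σ. ∎

An ω₁-strategy is *universally Baire* if the set of reals coding the pairs (𝒯, Σ(𝒯)) is universally Baire. We use the following results of Woodin [L, Chapter 3], [S4]. If there is a proper class of Woodin cardinals and B is universally Baire, then L(B, ℝ) ⊨ AD, and

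$$(\mathrm{HC},\in,B)\prec(\mathrm{HC}^W,\in,B^W)\tag{3}$$

for every forcing extension W. Here B^W is the canonical extension of B. It is the projection in W of a tree from V.

**Lemma 4.3.** Assume there is a proper class of Woodin cardinals. Let Σ be a universally Baire ω₁-strategy for P. In every forcing extension W, Σ^W is a terminating ω₁-strategy, and P is (ω₁+1)-iterable.

*Proof.* Every Σ-guided continuation belongs to L(Σ, ℝ), where ω₁ carries a normal measure. Every iteration tree of length ω₁ in that model has a cofinal branch, namely the set of ξ that precede almost every α in the tree order. So Σ is terminating by (M2). By (3), Σ^W is a terminating ω₁-strategy in W.

Let 𝒯 ∈ W have length ω₁^W and follow Σ^W. After forcing over W with Col(ω, ω₁), the canonical extension of Σ chooses a cofinal wellfounded branch of 𝒯. This branch is definable from parameters in W. By homogeneity it belongs to W. ∎

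## 5. The invariants 𝔵₁ and 𝔵₂

**Lemma 5.1.** Let ϑ be a relation definable without parameters over (HC, ∈). There is a parameter-free tame invariant which, provably in ZFC, equals ℵ₁ if some e : ω₁ → ℝ satisfies

$$\forall a\in\mathrm{HC}\ \exists\zeta<\omega_1\ \ \vartheta(a,e{\restriction}\zeta),\tag{4}$$

and has no witness otherwise.

*Proof.* Let each real y code, in a fixed arithmetical way, a countable set of pairs of reals with a binary relation on it. Let φ(A) say that all members of A code linear orders, and that of any two of these orders one is an initial segment of the other. This needs only quantifiers over A and ω.

Let θ(x, y) say that y codes a wellorder and that, if x codes a set a ∈ HC, then:

- the order type of this wellorder exceeds the rank of a;
- ϑ(a, s) holds for some initial segment s of its sequence of first coordinates.

This formula is projective.

If A is a witness, the wellorders coded in A have a union of order type ω₁. Its sequence of first coordinates satisfies (4). In particular A is uncountable.

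Conversely, suppose e satisfies (4). Pair the reals e(ξ) with distinct second coordinates. Choose one code for each nonempty countable initial segment of the resulting sequence. These codes form a witness of size ℵ₁. ∎

Consider sequences e : ω₁ → ℝ in which e(ξ) codes a triple (P_ξ, S_ξ, z_ξ). Here P_ξ is an ω-premouse, S_ξ is a tree on ω × ω, and z_ξ is a real.

For ζ ≤ ω₁, let F_P^ζ be the set of elements of HC coded by reals in

$$\bigcup\{p[S_\xi]:\xi<\zeta,\ P_\xi=P\}.$$

Put F_P = F_P^{ω₁}. Consider the following conditions on e.

- **(i)** Each e(ξ) codes a triple as above, and each F_{P_ξ} is a function which is an ω₁-strategy for P_ξ.
- **(ii)** Every real is eventually dominated by a real in some P_ξ.
- **(iii)** Each P_ξ is small and each F_{P_ξ} is terminating. The heights of the P_ξ are unbounded in ω₁. No real in any P_ξ eventually dominates z₀.

**Lemma 5.2.** Each of (i) ∧ (ii) and (i) ∧ (iii) can be written in the form (4).

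*Proof.* Statements of the form (4) are closed under finite conjunction, since a can specify which conjunct to check. They are closed under universal quantification over countable ordinals in the same way. Also F_P is a function exactly when F_P^ζ is a function for every ζ < ω₁. So only the assertions "F_P is a strategy" and "F_P is terminating" need comment.

A function F is an ω₁-strategy for P exactly when every countable putative tree 𝒯 on P satisfies one of the following:

- for some limit λ < lh(𝒯), the value F(𝒯↾λ) is defined and differs from [0, λ)_𝒯;
- 𝒯 has limit length and F(𝒯) is a cofinal wellfounded branch;
- 𝒯 has a wellfounded last model.

Each alternative is verified by at most one value of F.

A strategy F is terminating exactly when, for every partial coiteration (𝒯₀, 𝒰₀), either 𝒯₀ deviates from F or there is a countable guided continuation that stops. Either alternative is verified by countably many values of F.

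Any countably many values of F_P appear in some F_P^ζ with ζ < ω₁. This set is definable over HC from P and e↾ζ. So both assertions have the required form. ∎

Let **𝔵₁** be the tame invariant given by Lemma 5.1 for (i) ∧ (ii). Let **𝔵₂** be the one given for (i) ∧ (iii).

*Proof of Theorem B(1).* Suppose e satisfies (i) ∧ (ii) and e′ satisfies (i) ∧ (iii). Some premouse R listed by e contains a real that eventually dominates z′₀. Choose a premouse P listed by e′ that is taller than R. By Lemma 4.2, R ⊴ P. So P contains a real that eventually dominates z′₀, contradicting (iii). ∎

**Lemma 5.3.** Assume (H). Then adding ω₂ random reals forces 𝔵₁ = ℵ₁ < 𝔠. If the premice in (H) can be taken small, then adding ω₂ Cohen reals forces 𝔵₂ = ℵ₁ < 𝔠.

*Proof.* Let 𝒦 be the set of premice described in (H), or the set of small ones for the second assertion. By Lemmas 4.1 and 4.3, 𝒦 is linearly ordered by ⊴. Its members are countable and together contain all reals. Hence |𝒦| = ℵ₁, CH holds, and the heights of members of 𝒦 are unbounded in ω₁.

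Let W be either of the two extensions. For P ∈ 𝒦, fix a universally Baire strategy Σ_P. Fix also a tree T_P ∈ V on ω × Ord whose projection in W is the code set of Σ_P^W.

For each countable set of ordinals a ∈ V, relabel the restriction of T_P to ω × a, in V, as a tree on ω × ω. By CH this gives at most ℵ₁ trees. By the countable chain condition, every branch of T_P in W uses only ordinals from some such a. So in W the projections of these trees have union p[T_P].

List all the resulting pairs (P, S) in a sequence of length ω₁. In W we then have F_P = Σ_P^W for every P ∈ 𝒦. By Lemma 4.3, condition (i) holds and these strategies are terminating.

In the random extension the ground model reals are dominating, so (ii) holds. In the Cohen extension, take z₀ to be a Cohen real over V. Then (iii) holds. ∎

*Proof of Theorem C.* We first show forceability. By Lemma 5.3 and statement (a) in Section 3, the sentence σ = σ_{𝔵₁,𝔠} holds in some extension V[r].

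Force over V[r] with ℚ_{<λ} for a Woodin cardinal λ. By (T1), the generic ultrapower satisfies σ and contains all reals of the extension. So σ holds in the extension. Every real there is represented by a function of rank less than λ, so CH holds too. By statement (b), a further Sacks iteration forces 𝔵₁ < 𝔠.

The final model contains a Cohen real c′ over V, and it is a forcing extension of V[c′]. By the homogeneity of Cohen forcing, 𝔵₁ < 𝔠 is forceable over V[c].

Now let W be a forcing extension of V[c] with ω₁^W = ω₁^V. In W, the members of the set 𝒦 from Lemma 5.3 are (ω₁+1)-iterable, and their heights are unbounded in ω₁. By Lemma 4.1, every ω-premouse with an ω₁-strategy in W is an initial segment of one of them. It therefore belongs to V.

No real of V dominates c. So no sequence in W satisfies (i) ∧ (ii), and 𝔵₁ has no witness in W. ∎

**Remark.** These counterexamples do not depend on allowing the value ∞, because min(𝔵, 𝔠) is tame whenever 𝔵 is. To see this, require that either all members of A begin with 0, or all begin with 1 and their tails form a set satisfying φ. Then replace θ(x, y) by "y = 0⌢x, or y = 1⌢y′ and θ(x, y′)".

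## 6. The minimal model with a proper class of Woodin cardinals

Assume that some countable premouse satisfies PW and is (ω, ω₁, ω₁+1)-iterable. This is the existence assumption in Theorem B(2); see [S1] for mice at this level. Let M be the shortest initial segment of this premouse that satisfies PW. Then M is small.

By Lemma 5.3, the following folklore fact completes the proof of Theorem B.

**Lemma 6.1.** In M, every real belongs to a small ω-premouse with a universally Baire ω₁-strategy.

We use three known results.

**(Q)** [S3, §6] Let P be a tame iterable ω-premouse with strategy Σ. Let 𝒯 be a tree of limit length that follows Σ. Then the branch Σ(𝒯) has a Q-structure Q(𝒯), and it is the only cofinal branch with that Q-structure. The structure Q(𝒯) can be regarded as a sound mouse over the common part M(𝒯) that projects to M(𝒯). It is the unique iterable Q-structure over M(𝒯).

**(B)** [MS, §§11–12], [S1] A fully backgrounded construction over a set inherits the Woodin cardinals of the background model above that set. If the background model is iterable, then so are the levels of the construction.

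**(U)** [FMW], [S4, §4] A set B ⊆ ℝ is universally Baire if some formula with parameters has the following property. For every η, some sufficiently large rank initial segment has a club of countable elementary submodels such that, for the transitive collapse M̄ of any of them and any M̄-generic ḡ ⊆ Col(ω, η̄), the formula defines B ∩ M̄[ḡ] in M̄[ḡ].

*Proof of Lemma 6.1.* Every real of M belongs to an ω-premouse P ◁ M that is countable in M. Such a P is small. Let Σ be its strategy in V.

Let M[g] be a set generic extension of M, possibly trivial, with g ∈ V. Let 𝒯 be a tree of limit length that follows Σ and is countable in M[g]. In M[g], perform the fully backgrounded construction over M(𝒯), using critical points above the size of the forcing. By (B), its result N satisfies PW and is iterable in V.

Compare Q(𝒯) with N in V, as mice over M(𝒯). Since Q(𝒯) is sound and projects to M(𝒯), there are two possible outcomes:

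- Q(𝒯) ◁ N;
- a nondropping iterate of N is a proper initial segment of an iterate of Q(𝒯).

The second is impossible, because Q(𝒯) is small and N ⊨ PW. So the construction reaches Q(𝒯). By (Q) and Σ¹₁ absoluteness, Σ(𝒯) ∈ M[g].

Thus in every such M[g], the restriction of Σ to countable trees is defined by one rule: at each limit, choose the branch whose Q-structure is the one reached by the backgrounded construction. In particular Σ↾HC^M belongs to M and is an ω₁-strategy there.

To verify (U) in M, fix η. Take θ > η such that M|θ is sufficiently elementary in M. In M, let M̄ be the transitive collapse of a countable elementary submodel of M|θ containing P and η. Let ḡ ∈ M be generic over M̄ for Col(ω, η̄).

By elementarity, in M̄[ḡ] the rule supplies a Q-structure and a branch for every countable tree of limit length that has followed the rule so far. The model M̄ embeds into M|θ, so it is iterable in V. By (B), the Q-structures supplied in M̄[ḡ] are iterable in V. By (Q) and induction on the length of the tree, the rule in M̄[ḡ] agrees with Σ.

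So the rule defines in M̄[ḡ] exactly the part of the code set of Σ that lies in M̄[ḡ]. By (U), the strategy Σ↾HC^M is universally Baire in M. ∎
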